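\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=\textnormal{(\roman*)},leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\axis}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of finiteness for axial minimizers]{A short proof of finiteness of singularities for axially symmetric minimizers of the relaxed Dirichlet energy}
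\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $k\ge1$ and continuous $H^1$ boundary data of degree zero on a ball. We give a short proof that minimizers of the relaxed Dirichlet energy among signed meridional $k$-axial maps exist and have finitely many singular points, all on the axis. The theorem is due to Hardt--Lin--Poon for $k=1$ and to Dai--Wang--Wang for $k\ge2$. The proof counts the components of the preimages of two open subsets of the sphere along one chord parallel to the axis. It needs no Cartesian currents, no small-energy regularity theorem, and no structure theory of level curves, and the boundary poles require no separate argument.
\end{abstract}

\subjclass[2020]{Primary 58E20; Secondary 35J50, 49Q20}
\keywords{Harmonic maps, relaxed Dirichlet energy, axial symmetry, isolated singularities}

\maketitle

\section{Introduction}\label{sec:intro}

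A minimizer of the relaxed Dirichlet energy can exchange Dirichlet energy for length of a connection between its defects, so the usual regularity theory of minimizing harmonic maps does not apply to it. Dai--Wang--Wang \cite{DWW} recently showed that minimizers within an axially symmetric class of weight $k\ge2$ nevertheless have finitely many singular points. This paper gives a simpler proof of their theorem, valid for all weights $k\ge1$.

\subsection{The relaxed energy and its singularities}

Let $B_R\subset\R^3$ be the ball of radius $R$ about the origin, and let $g:\partial B_R\to\Sph$ be a continuous $H^1$ map of degree zero. For $u\in H^1(B_R,\Sph)$ with trace $g$, put
\[
 E(u)=\int_{B_R}|\nabla u|^2\,dx,\qquad
 D(u)=\bigl(u\cdot(u_{x_2}\times u_{x_3}),\,
            u\cdot(u_{x_3}\times u_{x_1}),\,
            u\cdot(u_{x_1}\times u_{x_2})\bigr).
\]
The minimum of $E$ may lie strictly below its infimum over continuous maps \cite{HardtLin}. This led Bethuel--Brezis--Coron \cite{BBC} to the relaxed energy
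\begin{equation}\label{eq:relaxed}
 \begin{aligned}
 E_1(u)&=E(u)+8\pi L(u),\\
 L(u)&=\frac1{4\pi}
 \sup_{\substack{\xi\in C^1(\overline{B_R})\\|\nabla\xi|\le1}}
 \left\{\int_{B_R}D(u)\cdot\nabla\xi\,dx
 -\int_{\partial B_R}(\Jac g)\,\xi\,d\mathcal H^2\right\}.
 \end{aligned}
\end{equation}
Here $\Jac g$ is the tangential Jacobian, whose integral is $4\pi\deg g$. The term $L(u)$ generalizes the length of a minimal connection of Brezis--Coron--Lieb \cite{BCL}.

Singular points are isolated for minimizers of $E$, by Schoen--Uhlenbeck \cite{SU}, and for minimizers of $E+8\pi\lambda L$ with $0\le\lambda<1$, by Bethuel--Brezis \cite{BB}. For $E_1$ itself, Hardt--Lin--Poon \cite{HLP} proved finiteness in the axial class of weight one, using a dipole construction to show that $L(u)=0$. Martinazzi \cite{Martinazzi} showed that this construction has no analogue for weights $k\ge2$. Finiteness for those weights, a question of Martinazzi and Rivi\`ere (see \cite[Section~1.1]{DWW}), was then proved in \cite{DWW}.

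\subsection{Main theorem}

We use cylindrical coordinates $(r,\theta,z)$, with axis $\axis=\{r=0\}$, and write $N=(0,0,1)$ and $S=-N$ for the poles of the target. A map is \emph{signed meridional $k$-axial}, or simply \emph{$k$-axial}, if it has the form
\begin{equation}\label{eq:ansatz}
 u=(\sin\varphi\cos k\theta,\ \sin\varphi\sin k\theta,\ \cos\varphi),
 \qquad\varphi=\varphi(r,z)\in\R.
\end{equation}
The range of the angle $\varphi$ is unrestricted. Denote by $\mathcal A_k(g)$ the set of $k$-axial maps in $H^1(B_R,\Sph)$ with trace $g$. A point of $B_R$ is \emph{regular} if $u$ is smooth near it, and $\Sing(u)$ consists of the other points of $B_R$.

\begin{theorem}[Global finiteness \cite{HLP,DWW}]\label{thm:main}
Suppose that $k\ge1$, $R>0$, and that $g\in H^1(\partial B_R,\Sph)\cap C^0(\partial B_R,\Sph)$ is $k$-axial and of degree zero. Then $E_1$ has a minimizer in $\mathcal A_k(g)$, and every minimizer $u$ is smooth in $B_R$ outside a finite set $\Sing(u)\subset\axis\cap B_R$.
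\end{theorem}

For $k\ge2$ this is \cite[Theorem~1.1]{DWW}, with the same hypotheses and conclusions.

\subsection{Proof strategy and comparison with earlier methods}

We may assume that $g=N$ at both ends of the axis. Along almost every horizontal segment, $u$ tends to $N$ or to $S$ at the axis, and $L(u)$ is $k$ times the length of the set where the limit is $S$. In the meridian half-disk we study the open sets
\[
 \{u_3>0\},\qquad\{u_3<0\},\qquad\{u\ne S\}.
\]
If the horizontal segments at two axis points start in one component of such a set, a polygonal arc joins the two points within that component. A comparison in the enclosed polygon then shows, under the conditions of Proposition~\ref{prop:crosscut}, that the axis is regular between them. So it is enough to count components. For $\{u_3>0\}$, countability suffices: it shows that almost every point with limit $N$ is regular. For the other two sets, every component that comes near the axis must cross a fixed chord $\{r=\rho\}$. On this chord $u_3$ is analytic, and it is positive near both ends, so only finitely many components cross.

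Several ingredients are taken from earlier work, and we reprove them in the form needed. The two energy formulas and the existence argument of Section~\ref{sec:energy} follow \cite[Lemmas~4.1 and~4.2]{DWW}; the formula for $L$ originates in \cite[Lemma~4.1]{HLP}. Analytic continuation after a replacement that does not raise the energy is used in both papers, as is counting crossings of an auxiliary curve. Truncation by $2\arctan(\lambda r^k)$ comes from \cite[Proposition~3.4]{DWW}, and our reflection in a polygon is a variant of the fold behind a crosscut in \cite[Proposition~5.2]{DWW}. Regularity of harmonic maps into a compact part of an open hemisphere is due to Hildebrandt--Kaul--Widman \cite{HKW}.

What is new is the use of components of these three open sets in place of the curves $\{u=N\}$ and $\{u=S\}$. The countability argument replaces small-energy regularity and the density of regular points \cite[Section~2.4]{DWW}. Since the comparison domains are polygons, the local structure of level curves, their limits on the axis, and the tree argument of \cite[Section~3.1]{DWW} are not needed. The values counted on the chord, the equator and $S$, are omitted by $g$ near the ends of the axis. One count therefore covers the whole axis, and the boundary-pole alternative of \cite[Section~5.2]{DWW} disappears. Finally, all competitors are maps in $\mathcal A_k(g)$, so the passage to currents in \cite[Sections~2.2, 2.3 and~4.2]{DWW} is avoided. We neither use nor reprove the intermediate result on locally minimizing currents \cite[Lemma~3.5]{DWW}.

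Section~\ref{sec:energy} computes the energy and proves existence. Section~\ref{sec:tools} contains the replacement lemma and the regularity criterion. Section~\ref{sec:count} counts components and proves Theorem~\ref{thm:main}.

\section{Energy identities and existence}\label{sec:energy}

By scaling we take $R=1$ and write $B=B_1$, $I=(-1,1)$, and
\[
 M=\{(r,z):r>0,\ r^2+z^2<1\},\qquad
 \Gamma=\{(r,z):r>0,\ r^2+z^2=1\}.
\]
The arc $\Gamma$ is oriented upward and does not contain its endpoints $p_\pm=(0,\pm1)$. We identify subsets of $\overline M$ with the sets they generate by rotation, and $c\in I$ with the axis point $(0,0,c)$. If a $k$-axial map is continuous at a point of the axis, its value there is fixed by all rotations about the axis, and so is $N$ or $S$.

\subsection{The angle function and the axis trace}\label{sec:angle}

The class $\mathcal A_k(g)$ is nonempty, since it contains $g(x/|x|)$. Let $v\in\mathcal A_k(g)$, and extend it to $B_2$ by $g(x/|x|)$. The pair $(\sin\varphi,\cos\varphi)$ in \eqref{eq:ansatz} is of class $H^1$ on each convex set $\{r>\delta,\ r^2+z^2<4\}$ with $\delta>0$. On a bounded convex domain, an $H^1$ map into the circle has an $H^1$ angle, unique up to a constant in $2\pi\Z$ \cite{BZ,BBM}. Hence one choice of $\varphi$ is $H^1$ on all these sets. Outside the unit disk $\varphi$ is constant along rays, so there it is an $H^1_{\rm loc}$ function of one variable. In particular, the trace $\varphi_g$ of $\varphi$ on $\Gamma$ is locally $H^1$, and therefore continuous.

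Let $h=v_3=\cos\varphi$. Then
\begin{equation}\label{eq:E}
 E(v)=2\pi\int_M\left(r|\nabla\varphi|^2+\frac{k^2\sin^2\varphi}{r}\right)dr\,dz
 \ \ge\ 4\pi k\int_M|\nabla h|\,dr\,dz.
\end{equation}
Thus $h\in W^{1,1}(M)$, and its trace on the axis is
\begin{equation}\label{eq:q}
 q_v(z)=\lim_{r\downarrow0}h(r,z)\in\{-1,1\}\qquad\text{for a.e. }z\in I.
\end{equation}
No other value can occur on a set of positive measure, because $(1-h^2)/r$ is integrable on $M$.

The inequality in \eqref{eq:E}, applied to the tangential energy of $g$, gives $g_3\in W^{1,1}(\Gamma)$. If $\bar\xi$ denotes the average of $\xi\in C^1(\overline B)$ over $\theta$, then \eqref{eq:ansatz} yields
\begin{equation}\label{eq:jac}
 \int_{\partial B}(\Jac g)\,\xi\,d\mathcal H^2=2\pi k\int_\Gamma\bar\xi\,dg_3.
\end{equation}
With $\xi=1$, the condition $\deg g=0$ becomes $g_3(p_+)=g_3(p_-)$. Changing the sign of the third component of both $v$ and $g$ preserves $k$-axiality and $E_1$. We may therefore assume from now on that
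\begin{equation}\label{eq:normalization}
 g(p_+)=g(p_-)=N.
\end{equation}

\subsection{Two formulas for the relaxed energy}

Define
\begin{equation}\label{eq:Q}
 Q(v)=\int_B\left(\Bigl|v_r+\frac{v\times v_\theta}{r}\Bigr|^2+|v_z|^2\right)dx
 =2\pi\int_Mr\left[\Bigl(\varphi_r-\frac{k\sin\varphi}{r}\Bigr)^2+\varphi_z^2\right]dr\,dz.
\end{equation}

\begin{lemma}[Energy identities]\label{lem:identities}
There is a constant $C_g$, depending only on $k$ and $g$, such that every $v\in\mathcal A_k(g)$ satisfies
\begin{align}
 E_1(v)&=E(v)+4\pi k\int_I(1-q_v)\,dz,\label{eq:first}\\
 E_1(v)&=Q(v)+C_g.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ansatz}, $D(v)=\frac kr(h_ze_r-h_re_z)$. Green's formula for $1-h\in W^{1,1}(M)$ gives
\[
 \frac1{2\pi k}\int_BD(v)\cdot\nabla\xi\,dx
 =\int_M(h_z\bar\xi_r-h_r\bar\xi_z)\,dr\,dz
 =\int_\Gamma(1-g_3)\,d\bar\xi-\int_I(1-q_v)\,\xi_z(0,0,z)\,dz.
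\]
By \eqref{eq:normalization}, the integral over $\Gamma$ equals $\int_\Gamma\bar\xi\,dg_3$. In view of \eqref{eq:jac}, the expression in braces in \eqref{eq:relaxed} is therefore
\[
 -2\pi k\int_I(1-q_v)\,\xi_z(0,0,z)\,dz.
\]
Since $1-q_v\ge0$, it is largest for $\xi=-z$. This proves \eqref{eq:first}. Expanding the square in \eqref{eq:Q}, we find
\[
 Q(v)=E(v)+4\pi k\int_Mh_r\,dr\,dz
 =E(v)+4\pi k\left(\int_\Gamma g_3\,dz-\int_Iq_v\,dz\right),
\]
so \eqref{eq:second} holds with $C_g=4\pi k\int_\Gamma(1-g_3)\,dz$.
\end{proof}

\begin{lemma}[Existence]\label{lem:existence}
The class $\mathcal A_k(g)$ contains a minimizer of $E_1$.
\end{lemma}

\begin{proof}
Since $E\le E_1$, we can choose a minimizing sequence $v_n$ that converges weakly in $H^1$ and almost everywhere. Its limit $v$ is $k$-axial and has trace $g$. The derivatives $\partial_rv_n$, $r^{-1}\partial_\theta v_n$, $\partial_zv_n$ converge weakly in $L^2(B)$. As $|v_n|=1$, also $r^{-1}v_n\times\partial_\theta v_n\rightharpoonup r^{-1}v\times v_\theta$ in $L^2(B)$. Hence $Q(v)\le\liminf Q(v_n)$, and $v$ is a minimizer by \eqref{eq:second}.
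\end{proof}

\section{Replacements and hemisphere regularity}\label{sec:tools}

For the rest of the paper, $u$ is an arbitrary minimizer, $\varphi$ is its angle, $h=u_3$, and $q=q_u$.

\subsection{Off-axis regularity and replacements}

\begin{lemma}[Off-axis regularity]\label{lem:off-axis}
The angle $\varphi$ is real analytic in $M$ and continuous on $M\cup\Gamma$. Moreover, for every bounded $\zeta\in H^1(B)$ with compact support,
\begin{equation}\label{eq:harmonic}
 \int_B\nabla u_i\cdot\nabla\zeta\,dx=\int_B|\nabla u|^2u_i\,\zeta\,dx,\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
Variations of $\varphi$ with compact support in $M$ do not change $q$. By \eqref{eq:first} and \eqref{eq:E}, $\varphi$ is a weak solution of
\begin{equation}\label{eq:pde}
 \dv(r\nabla\varphi)=\frac{k^2}{r}\sin\varphi\cos\varphi\qquad\text{in }M.
\end{equation}
On $M\cap\{r>\delta\}$ this equation is uniformly elliptic and its right side is bounded. An $H^1$ solution of such an equation is continuous up to any smooth open boundary arc on which its trace is continuous \cite[Theorems~8.25 and~8.27]{GT}. By Subsection~\ref{sec:angle}, this applies along $\Gamma$. In the interior, $\varphi$ is smooth by the usual bootstrap, and a smooth solution of an analytic elliptic equation is analytic \cite{Morrey}.

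Equation \eqref{eq:pde} says that $-\Delta u=|\nabla u|^2u$ in $B\setminus\axis$. Choose $\eta_\varepsilon(r)\in[0,1]$ equal to $0$ for $r\le\varepsilon$ and to $1$ for $r\ge2\varepsilon$, with $|\nabla\eta_\varepsilon|\le2/\varepsilon$. Then \eqref{eq:harmonic} holds with $\eta_\varepsilon\zeta$ in place of $\zeta$. The norms $\|\nabla\eta_\varepsilon\|_{L^2(B)}$ are bounded, so the term containing $\nabla\eta_\varepsilon$ is at most $C\|\nabla u\|_{L^2(B\cap\{r<2\varepsilon\})}$. Letting $\varepsilon\to0$ proves \eqref{eq:harmonic}.
\end{proof}

\begin{lemma}[Replacement]\label{lem:replacement}
Let $O\subset M$ be open, with $\overline O\cap\Gamma=\varnothing$. Let $\tilde u$ be a locally Lipschitz $k$-axial map on $B\setminus\axis$ with finite Dirichlet integral, and suppose that $\tilde u=u$ on $M\cap\partial O$. Then the map
\[
 v=\tilde u\ \text{ in }O,\qquad v=u\ \text{ in }M\setminus O
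\]
belongs to $\mathcal A_k(g)$. If $E_1(v)\le E_1(u)$, then $u=\tilde u$ in $O$.
\end{lemma}

\begin{proof}
Off the axis $v$ is locally Lipschitz. Its gradient is $\nabla\tilde u$ a.e.\ in $O$ and $\nabla u$ a.e.\ outside $O$, and so is square integrable. Almost every line parallel to a coordinate direction misses $\axis$, so $v\in H^1(B)$. Since $v=u$ near each point of $\Gamma$, the trace of $v$ is $g$.

If $E_1(v)\le E_1(u)$, then $v$ is also a minimizer. By Lemma~\ref{lem:off-axis}, both $u$ and $v$ are analytic on the connected set $B\setminus\axis$. They agree near $\Gamma$, and hence everywhere.
\end{proof}

We apply this lemma to two kinds of maps $\tilde u$. The first are the reflections
\begin{equation}\label{eq:reflection}
 u^\pm=(u_1,u_2,\pm|u_3|),\qquad\text{for which}\quad|\nabla u^\pm|=|\nabla u|\ \text{ a.e.}
\end{equation}
For these, \eqref{eq:first} gives $E_1(v)\le E_1(u)$ as soon as $q_v\ge q$ a.e. This always holds for $u^+$, because then $v_3\ge u_3$. The second kind are maps whose integrand in \eqref{eq:Q} is a.e.\ at most that of $u$. For these, $E_1(v)\le E_1(u)$ by \eqref{eq:second}.

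\subsection{Regularity in a hemisphere}

The next lemma is essentially a case of the theorem of Hildebrandt--Kaul--Widman \cite{HKW}. We give a direct proof from the conservation law for sphere-valued harmonic maps (see \cite{Helein}); compare also Solomon \cite{Solomon}. It uses two facts about $H^1$ solutions of $\dv(A\nabla y)=0$, where the function $A$ lies between two positive constants. Such solutions are locally H\"older continuous (De Giorgi--Nash), and they are locally $C^{m+1,\alpha}$ if $A$ is locally $C^{m,\alpha}$, with $m\ge0$ and $0<\alpha<1$ (Schauder). See \cite[Theorem~8.24, Section~8.11, and Chapter~6]{GT}.

\begin{lemma}[Hemisphere criterion]\label{lem:hemisphere}
Let $x_0\in\axis\cap B$ and $\sigma\in\{-1,1\}$. If $\sigma u_3\ge0$ a.e.\ near $x_0$, then $x_0$ is regular and $u(x_0)=\sigma N$.
\end{lemma}

\begin{proof}
Suppose that $f=\sigma u_3\ge0$ in $B_{3s}(x_0)\subset B$. By \eqref{eq:harmonic}, $f$ is superharmonic there, and by \eqref{eq:q} it does not vanish a.e.\ in $B_s(x_0)$. The mean value inequality on $B_{2s}(x)$ gives
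\[
 f(x)\ge\frac1{|B_{2s}|}\int_{B_s(x_0)}f>0\qquad\text{for a.e. }x\in B_s(x_0).
\]
Hence $y=(u_1,u_2)/u_3$ belongs to $H^1(B_s(x_0))$. For $\phi\in C_c^\infty(B_s(x_0))$, test the equation for $u_i$ with $\phi u_3$, test the equation for $u_3$ with $\phi u_i$, and subtract. The result is the weak form of
\[
 \dv(u_3^2\,\nabla y_i)=\dv(u_3\nabla u_i-u_i\nabla u_3)=0,\qquad i=1,2.
\]
Thus $y$ is locally H\"older continuous. Since $u_3^2=(1+|y|^2)^{-1}$, repeated use of the Schauder theorem shows that $y$ is smooth. So is $u=\sigma(y,1)/\sqrt{1+|y|^2}$, and its value at $x_0$ is the pole $\sigma N$.
\end{proof}

\section{Components and global finiteness}\label{sec:count}

Consider the open subsets
\[
 U_+=\{h>0\},\qquad U_-=\{h<0\},\qquad U_*=\{h>-1\}=\{u\ne S\}
\]
of $M$. Let $\NN\subset I$ be the open set of regular axis points at which $u=N$.

\begin{definition}
A point $a\in I$ is \emph{attached} to a set $O\subset M$ if $(0,\varepsilon)\times\{a\}\subset O$ for some $\varepsilon>0$.
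\end{definition}

By \eqref{eq:q}, almost every point of $\{q=\pm1\}$ is attached to a component of $U_\pm$. Every point of $\NN$ is attached to a component of $U_*$.

\subsection{Polygonal crosscuts and regular axis intervals}

\begin{proposition}[Regularity between attached points]\label{prop:crosscut}
Let $a<b$ be points of $I$ attached to the same set $O$.
\begin{enumerate}
\item If $O$ is a component of $U_+$, then $(a,b)\subset\NN$.
\item If $O$ is a component of $U_-$ and $q=-1$ a.e.\ on $(a,b)$, then every point of $(a,b)$ is regular.
\item If $O$ is a component of $U_*$ and $a,b\in\NN$, then $(a,b)\subset\NN$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: the polygon.}
Since $O$ is open and connected, the horizontal segments at $a$ and $b$ can be joined by a polygonal path in $O$. Erasing loops, we obtain a simple polygonal arc from $(0,a)$ to $(0,b)$ whose first and last edges are horizontal. Let $\gamma\subset O$ be this arc without its endpoints, and let $P$ be the interior of the simple closed polygon $\gamma\cup(\{0\}\times[a,b])$. The closure of $P$ lies in the convex set $M\cup(\{0\}\times I)$. Hence
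\[
 P\subset M,\qquad\overline P\cap\Gamma=\varnothing,\qquad M\cap\partial P=\gamma.
\]
The points of $M$ near $(0,c)$ lie in $P$ if $a<c<b$, and outside $P$ if $c\notin[a,b]$.

\smallskip\noindent
\textit{Step 2: reflection.}
In case (i), $u^+=u$ on $\gamma$, and replacing $u$ by $u^+$ in $P$ does not increase $E_1$. Lemma~\ref{lem:replacement} gives $h\ge0$ in $P$. In case (ii), $u^-=u$ on $\gamma$, and replacing $u$ by $u^-$ in $P$ leaves the axis trace unchanged, since $q=-1$ a.e.\ on $(a,b)$. So $E_1$ is unchanged, and Lemma~\ref{lem:replacement} gives $h\le0$ in $P$. In both cases Lemma~\ref{lem:hemisphere} applies at every point of $(a,b)$.

\smallskip\noindent
\textit{Step 3: truncation.}
In case (iii), the interval $\varphi(O)$ contains no odd multiple of $\pi$. After adding a constant in $2\pi\Z$ to $\varphi$, we have $|\varphi|<\pi$ on $O$. At the regular point $a$,
\[
 \sin\varphi(r,a)=\frac1{2\pi}\int_0^{2\pi}(u_1+iu_2)(r\cos\theta,r\sin\theta,a)\,e^{-ik\theta}\,d\theta=O(r^k),
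\]
because Taylor terms of degree less than $k$ in $(x_1,x_2)$ contribute nothing to the integral. The same holds at $b$, and $\cos\varphi\to1$ at both ends of $\gamma$. The continuous function
\[
 \frac{|\tan(\varphi/2)|}{r^k}=\frac{|\sin\varphi|}{r^k(1+\cos\varphi)}
\]
is therefore bounded on $\gamma$ by some $\lambda>0$. Equivalently,
\[
 |\varphi|\le\beta:=2\arctan(\lambda r^k)\qquad\text{on }\gamma.
\]
The angles $\pm\beta$ have finite energy \eqref{eq:E}, and their integrand in \eqref{eq:Q} vanishes, since $\beta_r=k\sin\beta/r$. Let $\tilde u$ be the $k$-axial map with angle
\[
 \psi=\max\{-\beta,\min\{\varphi,\beta\}\}.
\]
At almost every point, $(\psi,\nabla\psi)$ equals $(\varphi,\nabla\varphi)$ or $\pm(\beta,\nabla\beta)$. So $\tilde u$ has finite Dirichlet integral, and its integrand in \eqref{eq:Q} is at most that of $u$. Also $\tilde u=u$ on $\gamma$. Lemma~\ref{lem:replacement} gives $|\varphi|\le\beta$ in $P$. Thus $h\ge\cos\beta>0$ near every point of $(a,b)$, and Lemma~\ref{lem:hemisphere} shows that $(a,b)\subset\NN$.
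\end{proof}

\subsection{Counting components on a chord}

\begin{proposition}[Finitely many components reach the axis]\label{prop:finite}
Only finitely many components of $U_-$, and only finitely many components of $U_*$, have a point of $I$ attached to them.
\end{proposition}

\begin{proof}
By \eqref{eq:normalization} and the continuity of $g$, there is $\rho\in(0,1)$ such that $g_3>0$ on the two arcs forming $\Gamma\cap\{r\le\rho\}$. Let
\[
 \Sigma=M\cap\{r=\rho\}.
\]
By Lemma~\ref{lem:off-axis}, $h$ is analytic on the chord $\Sigma$ and positive near its two ends. It therefore takes the values $0$ and $-1$ only finitely often on $\Sigma$. Hence $U_-\cap\Sigma$ and $U_*\cap\Sigma$ are finite unions of intervals, and only finitely many components of $U_-$ or $U_*$ meet $\Sigma$. A component that misses $\Sigma$ and has an attached point is contained in $\{r<\rho\}$. It remains to show that no component $O$ of $U_-$ or $U_*$ is contained in $\{r<\rho\}$.

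Suppose that $O$ is such a component. We first check that $\overline O\cap\Gamma=\varnothing$. A point $x\in\overline O\cap\Gamma$ would be joined to an end of $\Sigma$ by a compact subarc $K$ of $\Gamma\cap\{r\le\rho\}$, possibly a single point. For small $\varepsilon$, we have $h>0$ on the set $C$ of points of $M$ at distance less than $\varepsilon$ from $K$. This set is connected and meets both $O$ and $\Sigma$. Then $O$ must be a component of $U_*$ and must contain $C$, which is impossible because $O$ misses $\Sigma$.

Lemma~\ref{lem:replacement} can thus be used in $O$. If $O$ is a component of $U_-$, then $h=0$ on $M\cap\partial O$. Taking $\tilde u=u^+$ gives $h\ge0$ in $O$, a contradiction. If $O$ is a component of $U_*$, then $u=S$ on $M\cap\partial O$. Taking $\tilde u\equiv S$, whose integrand in \eqref{eq:Q} is zero, gives $u=S$ in $O$, again a contradiction.
\end{proof}

\subsection{Finiteness of the singular set}

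For $A\subset I$, let $\langle A\rangle$ be the union of the intervals $(a,b)$ with $a,b\in A$ and $a<b$. It is an open interval, possibly empty, and it contains all but at most two points of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A minimizer exists by Lemma~\ref{lem:existence}, and every minimizer $u$ is smooth off the axis by Lemma~\ref{lem:off-axis}. For $O\subset M$, let $A(O)$ be the set of points of $I$ attached to $O$.

\smallskip\noindent
\textit{Step 1: $q=-1$ a.e.\ outside $\NN$.}
For each component $O$ of $U_+$, Proposition~\ref{prop:crosscut}(i) gives $\langle A(O)\rangle\subset\NN$, so $A(O)\setminus\NN$ has at most two points. The open set $U_+$ has at most countably many components, and the sets $A(O)$ cover almost all of $\{q=1\}$. Hence $\{q=1\}\setminus\NN$ is a null set.

\smallskip\noindent
\textit{Step 2: $\NN$ is a finite union of open intervals.}
Every point of $\NN$ is attached to a component of $U_*$. By Proposition~\ref{prop:crosscut}(iii), points in different components of $\NN$ are attached to different components of $U_*$. By Proposition~\ref{prop:finite}, $\NN$ has finitely many components. Thus $I$ is the union of $\NN$, a finite set, and finitely many open intervals $J$ disjoint from $\NN$.

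\smallskip\noindent
\textit{Step 3: each interval $J$ contains finitely many singular points.}
By Step~1, $q=-1$ a.e.\ on $J$. Let $O_1,\dots,O_m$ be the components of $U_-$ that have an attached point; Proposition~\ref{prop:finite} says that there are finitely many. The sets $A(O_j)$ cover almost all of $J$, and therefore so do the open intervals
\[
 J_j=\langle A(O_j)\cap J\rangle\subset J,\qquad j=1,\dots,m.
\]
By Proposition~\ref{prop:crosscut}(ii), each $J_j$ consists of regular points. The remainder $J\setminus(J_1\cup\dots\cup J_m)$ is a finite union of intervals and points, and it has measure zero. It is therefore finite.

Steps~2 and~3 show that $\Sing(u)$ is finite.
\end{proof}

\end{document}
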